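# Isolated Magnon Poles of Heisenberg Ferrimagnetic Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature dynamic structure factors of the alternating-spin $(S,s)$ Heisenberg chain are treated rigorously in the thermodynamic limit. Near the zone center, the lower boundaries of the ferromagnetic and antiferromagnetic spectra are nondegenerate poles, split off from the continuum, with nonzero weight and quadratic dispersion. In the isotropic chain the ferromagnetic pole exhausts its total-spin channel as $k\to0$. The antiferromagnetic pole holds only a fraction $O(k^2)$ of its channel, but keeps a finite weight in the neighboring zone. The proofs cover the isotropic chain with $S-s\ge1$, and every $S>s$ in an arbitrarily weak staggered field. For the isotropic chain with $S-s=1/2$ they require a gap hypothesis.

**Keywords:** ferrimagnetic spin chain, dynamic structure factor, magnon pole, stable polynomial, essential spectrum

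---

Chains in which two unequal spins alternate are the standard setting for one-dimensional quantum ferrimagnetism. In units of the exchange constant we write

$$
H=\sum_j\left(\mathbf S_j\cdot\mathbf s_j+\mathbf s_j\cdot\mathbf S_{j+1}+\lambda s_j^z\right),\qquad S>s,\quad\lambda\ge0 .\tag{1}
$$

Up to a multiple of the conserved magnetization $M$, the last term is a staggered field. A uniform field produces it when the larger spin has the larger $g$-factor. At $\lambda=0$ the ground state of $N$ cells has spin $(S-s)N$ [1]. Spin-wave and numerical studies find a gapless ferromagnetic branch and a gapped antiferromagnetic one [2].

Yamamoto and Sakai [3] computed the dynamic structure factors of $(1,1/2)$ rings with up to twelve cells. They found that the intensity concentrates on the two lower boundaries. The lowest antiferromagnetic pole held most of the weight of its channel and appeared to be separated from a continuum. On a finite ring, however, every level is a pole. Do the lower boundaries remain poles in the infinite chain, and how much weight do they keep?

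The rigorous constructions of isolated bands in ref. [4] need a small coupling, and the general theories of ref. [5] assume such a band. Recent Lee–Yang gap theorems [6,7] give a gap proportional to $\lambda$, but do not describe what lies above it. We answer the question near the zone center without an expansion parameter.

Let $|0\rangle$ be the lowest state with $M=M_0=(S-s)N$ on a ring, and call $q=M-M_0$ the charge. With the cell as unit of length, define

$$
S_k^\pm=\frac1{\sqrt N}\sum_je^{ik(j-1/4)}S_j^\pm,\qquad s_k^\pm=\frac1{\sqrt N}\sum_je^{ik(j+1/4)}s_j^\pm,
$$

$$
\mathcal S_\eta^\pm(k,\omega)=\sum_m\left|\langle m|S_k^\pm+\eta s_k^\pm|0\rangle\right|^2\delta(\omega-E_m+E_0).\tag{2}
$$

The value $\eta=1$ gives the antiferromagnetic ($+$) and ferromagnetic ($-$) structure factors of ref. [3]. The value $\eta=-1$ gives the same functions in the neighboring zone, at $k+2\pi$. For the infinite chain, let $\omega^\pm(k)$ be the bottom of the excitation spectrum at charge $\pm1$ and momentum $k$, and put $2g=\omega^+(0)+\omega^-(0)$.

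**Theorem.** *Suppose that $S-s\ge1$ or $\lambda>0$. For every $k$ the measures (2) converge weakly as $N\to\infty$, and the following hold in the limit.*

**(A)** *We have $g>0$. At every $k$ the spectrum of charge $\pm1$ below $\omega^\pm(0)+g$ consists of isolated levels of finite multiplicity.*

**(B)** *There are $k_0,g_0>0$ such that, for $|k|<k_0$, the level $\omega^\pm(k)$ is nondegenerate and*

$$
\mathcal S_\eta^\pm(k,\omega)=Z_\eta^\pm(k)\,\delta\big(\omega-\omega^\pm(k)\big)+\big(\text{a part supported in }\omega\ge\omega^\pm(k)+g_0\big).\tag{3}
$$

*The functions $\omega^\pm$ and $Z^\pm_\eta$ are smooth there, $Z^\pm_{-1}>0$, and*

$$
\omega^\pm(k)=\omega^\pm(0)+D^\pm k^2+O(k^4),\qquad D^\pm>0 .\tag{4}
$$

**(C)** *Let $\lambda=0$. Then $\omega^-(0)=0$ and $\Delta=\omega^+(0)\ge2(S-s)-4/\pi$, so the two continua start no lower than $\Delta/2$ and $3\Delta/2$. For $\eta=1$ and $k\to0$, the ferromagnetic pole has weight $2(S-s)+O(k^2)$, and the rest of its channel has weight $O(k^2)$. In contrast,*

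$$
Z_1^+(k)=O(k^4),\qquad ck^2\le\int\mathcal S_1^+(k,\omega)\,d\omega\le Ck^2 .\tag{5}
$$

**(D)** *If $\lambda=0$, $s=1/2$ and $S\ge5/2$, then $\omega^-(k)$ is an isolated level throughout the Brillouin zone.*

Here and below $c$ and $C$ are positive constants independent of $N$.

We first write each spin $S$ as a sum of $2S$ spins one-half (qubits), and likewise each $s$. There are $n=2(S+s)N$ qubits. We rotate the small spins by $\pi$ about the $z$ axis and let $b_p$ raise qubit $p$. The off-diagonal part of $H$ is then $-\frac12$ times the sum of the *hops* $b_p^\dagger b_r$ between adjacent sites.

We call a vector or operator *positive* if its entries in the configuration basis are nonnegative. By the Perron–Frobenius theorem, the lowest state at each $M$ is unique and strictly positive. It is therefore symmetric within each site and belongs to the original chain. So does every level that carries weight in (2), and it suffices to treat the qubit chain.

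Put $K=H-hM-\text{const}$ with $K|0\rangle=0$, where $h$ is chosen later. Let $e_q$ be the bottom of the spectrum of $K$ at charge $q$, with $|0\rangle$ excluded. Brackets denote expectations in $|0\rangle$.

Our basic tool is a half-plane version of the quantum Lee–Yang property [8]; see ref. [9] for related semigroups. A polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane. We use three known facts [10].

1. Derivatives, real specializations and limits of stable polynomials are stable or zero.
2. A linear map on polynomials affine in each of $z,z'$ sends stable polynomials to stable ones or zero, provided the image of $(z+w)(z'+w')$ is stable.
3. A quadratic form with nonnegative coefficients is stable exactly when its matrix has one positive eigenvalue.

**Lemma 1.** *Let $A$ be a product of factors $e^{-tK}$ with $t\ge0$, $1+u_ib_p$, and $1+v_ib_p^\dagger$. Then $\langle A\rangle$ is stable in the variables $u_i$ and $-v_i$.*

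*Proof.* Represent a configuration by the product of variables $z_p$ over its down spins. The exponential of a two-qubit exchange term is proportional to $1+2\alpha P$, where $\alpha>0$ and $P$ projects on $z+z'$. It maps $(z+w)(z'+w')$ to

$$
(z+w)(z'+w')+\alpha(w+w')(z+z').
$$

The Hessian of this form has eigenvalues $2+2\alpha,\,-2\alpha,\,-2,\,0$, so the factor preserves stability. Longitudinal fields rescale variables by positive numbers. By the Trotter formula, $e^{-tK}$ preserves stability.

The other factors send $f(z)$ to $f(z+u)$ and to $(1+vz)f\big(z/(1+vz)\big)$. They preserve stability when $\operatorname{Im}u>0>\operatorname{Im}v$. Finally, $\langle A\rangle$ is proportional to the limit of $\langle\text{Néel}|e^{-tK}Ae^{-tK}|\text{Néel}\rangle$. The ket is a monomial and the bra extracts a coefficient, so fact 1 applies. The limit equals one at $u=v=0$. ∎

**Lemma 2.** *We have $e_{\pm m}\ge me_{\pm1}$ for $m\ge1$, and $2e_0\ge e_1+e_{-1}$.*

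*Proof.* Let $Q=\prod_p(1+b_p^\dagger)(1+b_p)$ over a finite set of qubits, and write

$$
\langle Q^\dagger e^{-tK}\theta^{M-M_0}Q\rangle=\sum_qc_q(t)\theta^q .
$$

Conjugation by $\theta^M$ replaces $b,b^\dagger$ by $\theta b,b^\dagger/\theta$. By Lemma 1 the sum has only real zeros. Since $c_0\ge1$, Newton's inequalities give

$$
c_{\pm m}\le c_{\pm1}^{\,m}=O(e^{-tme_{\pm1}}).
$$

The operator $Q$ dominates entrywise every matrix unit $V$ on these qubits. Hence $\langle V^\dagger e^{-tK}V\rangle\le c_q$ if $V$ has charge $q$. The vectors $V|0\rangle$ span the sector, which proves the first claim.

For the second claim we may assume $\bar e=(e_1+e_{-1})/2>0$. Let $A$ and $B$ be products of operators $b_p^\dagger b_r$ with arbitrary $p,r$, and expand

$$
\begin{aligned}
&\big\langle A(1+v_1b_p^\dagger)(1+u_1b_r)\,e^{-tK}(1+v_2b_{p'}^\dagger)(1+u_2b_{r'})B\big\rangle\\
&\qquad=F_0+\sum_{i,j}F_{ij}u_iv_j+F_4u_1u_2v_1v_2 .
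\end{aligned}
$$

The insertions $A$ and $B$ arise by differentiation. Setting $v_i=1/y_i$ and multiplying by $y_1y_2$ therefore gives a stable quadratic form or zero. By fact 3 its determinant is nonpositive, which implies

$$
\left|\sqrt{F_0F_4}-\sqrt{F_{11}F_{22}}\right|\le\sqrt{F_{12}F_{21}}=O(e^{-\bar et}).\tag{6}
$$

The last estimate holds because $F_{12}$ and $F_{21}$ propagate opposite unit charges.

Induction on the lengths of $A$ and $B$ now gives

$$
\langle Ae^{-tK}B\rangle=\langle A\rangle\langle B\rangle+O(e^{-\bar et}).
$$

Indeed, this is exact if either product is empty, and (6) gives the inductive step when $\langle A\rangle\langle B\rangle>0$. Otherwise strict positivity of $|0\rangle$ forces $A^\dagger|0\rangle=0$ or $B|0\rangle=0$, and the step is trivial. The vectors $B|0\rangle$ span the neutral sector, so $e_0\ge\bar e$. ∎

The next estimate uses the ratio of two eigenpolynomials, a device also used in ref. [7].

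**Lemma 3.** *The lowest excitation energy $\Delta_N$ of $H$ at charge $+1$ obeys*

$$
\Delta_N\ge2(S-s)+\lambda-\frac2N\sum_k\left|\cos\frac k2\right|.\tag{7}
$$

*The subtracted term is at most $\sqrt2$ for $N\ge2$ and tends to $4/\pi$.*

*Proof.* Call the variables of the large and small spins $x$ and $y$. Let $\varphi$ and $\psi$ be the lowest states of charge $0$ and $1$. We claim that

$$
(\varphi+w\psi)(x-x_0,\,y+x_0)\quad\text{is stable in }(w,x_0,x,y).\tag{8}
$$

This holds for the Néel monomial multiplied by $1+w\sum_py_p^{-1}$. The exchange factors preserve it, since the shift is generated by the total raising operator. The field preserves it, since it replaces $y$ by $e^{\lambda t}y+(e^{\lambda t}-1)x_0$. Applying $e^{-tH}$, rescaling $w$, and letting $t\to\infty$ proves (8).

Now identify the variables within each site, and put $f=\psi/\varphi$ and $u_j=1/y_j$. The polynomials have degrees $2sN$ and $2sN-1$, and degree at most $2s$ in each $y_j$. With a suitable normalization we thus have, at $x=0$,

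$$
\varphi=\prod_jy_j^{2s},\qquad f=\sum_ju_j,\qquad\partial_{x_i}\log\varphi=\sum_ja_{ij}u_j,\qquad\partial_{x_i}f=-u^T\Lambda_iu,
$$

with real symmetric matrices $\Lambda_i$. By translation invariance all row and column sums of $a$ have a common value $\nu$.

By (8), $f$ and the logarithmic derivatives of $\varphi$ have nonpositive imaginary part in the upper half-planes. In particular, the first derivatives of $f$ are nonpositive at real points. Applying this to $x_i$ and $x_0$ gives

$$
\Lambda_i\ge0,\qquad\sum_i\Lambda_i\le1,\qquad\nu\le2s .\tag{9}
$$

A bond acts on polynomials as

$$
Ss+\tfrac12(x+y)^2\partial_x\partial_y-(x+y)(s\partial_x+S\partial_y).
$$

We evaluate $H\psi/\varphi-fH\varphi/\varphi=\Delta_Nf$ at $x=0$, $y=1$. The terms in $\partial_xf$ cancel, leaving

$$
\Delta_N=2S-\nu+\lambda+\frac1N\sum_{\langle ij\rangle}\Gamma_{ij},\qquad\Gamma_{ij}=(\Lambda_i\mathbf1)_j .
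$$

Translation invariance and (9) give $\mathbf1^T\Lambda_i\mathbf1\le1$. Hence

$$
\sum_i(\mathbf1^T\Lambda_iv)^2\le\sum_iv^T\Lambda_iv\le|v|^2,
$$

that is, $\|\Gamma\|\le1$. The bond sum is therefore bounded in modulus by the trace norm of the $N\times N$ bond matrix, whose singular values are $2|\cos(k/2)|$. ∎

We can now pass to the infinite chain. Theorem 1 of ref. [7] states that a qubit Hamiltonian with dominant ferromagnetic $\sigma^z\sigma^z$ couplings and fields $-\mu_p\sigma_p^z$, $\mu_p\ge0$, has gap at least $2\min_p\mu_p$. After reversing the small spins, this gives $H-hM$ a gap of at least $\min(h,\lambda-h)$ for $0<h<\lambda$. The bound persists while the exchange is switched off, so the ground state has $M=M_0$. Letting $h\to0$ shows that charge $-1$ costs nonnegative energy under $H$ for all $\lambda\ge0$.

For $\lambda>0$ we choose $h=\lambda/2$. For $\lambda=0$ and $S-s\ge1$ we choose $h=1/4$. Lemmas 2 and 3 then keep the gap at least $1/4$ while $\lambda$ is raised to $1/2$, after which the exchange can be switched off. In both cases $K$ is joined to an on-site Hamiltonian by a path with a unique ground state and a gap $\gamma>0$ independent of $N$.

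Quasi-adiabatic continuation along such a path [11] gives a unitary $U$ with $|0\rangle=U|\text{Néel}\rangle$. It commutes with $M$ and with the translation $T$. Conjugation by $U^{\pm1}$ maps a local operator to one whose tail beyond distance $\ell$ is $O(e^{-\ell^\theta})$ for every $\theta<1$, uniformly in $N$. These conjugations converge as $N\to\infty$. The limit of $|0\rangle$ is consequently a pure state, and $K$ has gap at least $\gamma$ in its Hilbert space.

In the frame defined by $U$, this space has a basis labeled by a finite set $X$ of excited cells and their contents. Finite combinations of basis vectors form a core for $K$. Put $\mathcal N=|X|$.

Following ref. [12], average a local term of $K$ over time with a Schwartz weight of unit integral whose Fourier transform is supported in $(-\gamma,\gamma)$. The result annihilates $|0\rangle$. Take its partial expectations in the empty state outside growing intervals, and form successive differences. This gives a translation-invariant expansion

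$$
K=\sum_I\Phi_I .\tag{10}
$$

Each $\Phi_I$ is Hermitian, conserves charge, and annihilates the empty state of the interval $I$. Its norm decays faster than any power of $|I|$.

Fourier transformation in the leftmost cell of $X$ gives operators $K_q(k)$. A term $\Phi_I$ moves that cell only if $I$ contains it, and then by at most $|I|$. Therefore $K_q(k)-K_q(0)$ is bounded and smooth in $k$. The Fourier transforms of local vectors $A|0\rangle$ are smooth, and they are dense at each $k$.

By the Lieb–Robinson bound and the locality of $U$, the real-time correlations behind (2) converge and are summable in space uniformly in $N$. Hence (2) converges at every $k$ to a spectral measure of $K_{\pm1}(k)\pm h$.

A gap alone does not produce a pole. If there were a second ground state, a magnon could split into two domain walls. To exclude this, let $\mu$ be the distribution of spin configurations in the infinite-chain state. Square roots of finite measures span a Hilbert space with $\langle\sqrt{\mu_1}|\sqrt{\mu_2}\rangle=\int\sqrt{d\mu_1d\mu_2}$ [13]. Local matrix units and translations act on it by transport of measures.

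**Lemma 4.** *The limit state is the only translation-invariant state that minimizes the energy density of $K$. It is represented by the vector $\sqrt\mu$. Every neutral matrix unit maps $\mu$ to a measure absolutely continuous with respect to $\mu$.*

*Proof.* We begin on a large ring. Put $t=N^{3/4}$, $\rho=N^{1/10}$ and $W=\prod_p(1+\sigma_p^x/\rho)$. We show that every configuration $\sigma$ satisfies

$$
\langle\sigma|e^{-tK}|\sigma\rangle\le2e^{2n/\rho}\langle\sigma|W|0\rangle^2 .\tag{11}
$$

The method is to propagate decay through a zero-free region, as in ref. [14]. Let $z_p=\rho$ on the down spins of $\sigma$ and $z_p=1/\rho$ elsewhere. Define

$$
Q(\epsilon)=\prod_p(1+\epsilon z_pb_p^\dagger)(1+\epsilon\rho^2b_p),\qquad P_t(\epsilon)=\langle Q(\epsilon)^Te^{-tK}Q(\epsilon)\rangle .
$$

If the $b$ and $b^\dagger$ are given separate parameters $\epsilon_1$ and $\epsilon_2$, the expectation depends only on $\epsilon_1\epsilon_2$. By Lemma 1, $P_t$ and $P_\infty=\langle Q\rangle^2$ are therefore polynomials in $\epsilon^2$, of degree at most $2n$, with only negative zeros. Thus

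$$
G(\epsilon)=\tanh\left[\frac1{16n}\log\frac{P_t(\epsilon)}{P_\infty(\epsilon)}\right]
$$

is analytic and bounded by one for $\operatorname{Re}\epsilon>0$.

For $\epsilon\ge0$ we have $\|Q\|\le e^{2n\rho^2\epsilon}$ and $P_\infty\ge1$. The gap then gives $|G|\le e^{-\gamma t/2}$ on $[0,\epsilon_0]$, where $\epsilon_0=\gamma t/(8n\rho^2)$. This segment has harmonic measure $(2/\pi)\arcsin\epsilon_0$ seen from $\epsilon=1$. The two-constants theorem yields $|G(1)|\le\exp(-cN^{3/10})$, and hence $P_t(1)\le2P_\infty(1)$.

Each factor of $Q(1)$ lies entrywise between the matrix $(1,z_p)^T(1,\rho^2)$ and $1+1/\rho$ times that matrix. Up to normalization, $Q(1)|0\rangle$ thus lies between $W|\sigma\rangle$ and $e^{n/\rho}W|\sigma\rangle$. Since $e^{-tK}$ is positive, (11) follows.

Next let $O$ be a local diagonal observable, and put $Y=N^{-1}\sum_j(O_j-\langle O\rangle)$. In the frame of $U$, write $O-\langle O\rangle=\sum_\ell O^{(\ell)}$. Here $O^{(\ell)}$ acts on $\ell$ cells, has zero mean in the empty state, and has norm at most $Ce^{-\ell^{0.99}}$. If $\xi$ has at most $L$ excited cells, $L\ge1$, then

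$$
\Big\|N^{-1}\sum_jO_j^{(\ell)}\xi\Big\|\le C\|O^{(\ell)}\|\,(\ell L/N)^{1/4}\|\xi\| .
$$

To see this, expand the square. Overlapping supports form a fraction $O(\ell/N)$ of the pairs. A disjoint pair has no matrix element between states in which both supports are empty, and the complementary probability averages to at most $2\ell L/N$.

Expand $Y^m|0\rangle$ with $m=\lceil N^{0.96}\rceil$. Treat separately the terms whose total length exceeds $N^{0.98}$. This gives

$$
\|Y^m|0\rangle\|\le(CN^{-0.005})^m+C^m\exp(-\tfrac12N^{0.97}).
$$

For fixed $\delta>0$ and large $N$, the part of $|0\rangle$ with $|Y|\ge\delta$ therefore has norm at most $e^{-m}$. A term of $W$ must flip at least $cN$ spins to change $Y$ by $\delta$, and such terms have total norm at most $2^n\rho^{-cN}$. The other terms have total norm at most $e^{n/\rho}$. Summing (11), we obtain

$$
\operatorname{Tr}\left[\mathbf1(|Y|\ge2\delta)\,e^{-tK}\right]\le\exp(-N^{0.96}).\tag{12}
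$$

Let $\langle\cdot\rangle'$ be any translation-invariant minimizer. Its restriction to $N$ cells, regarded as a state of the ring, has energy $O(1)$. Suppose $|\langle O\rangle'-\langle O\rangle|=4\delta>0$. Then $|Y|\ge3\delta$ has probability at least $c$ in this state. Localization by a smooth function of $Y$ costs $O(1/N)$, because each hop changes $Y$ by $O(1/N)$. We obtain a state of energy $O(1)$ supported in $|Y|\ge2\delta$. By Jensen's inequality the trace in (12) is then at least $e^{-Ct}$, a contradiction. Every minimizer therefore has distribution $\mu$.

It remains to determine the off-diagonal expectations on the infinite chain. Let $V$ be a hop, $\chi=V^\dagger V$, and $a=\mathbf1_BV|0\rangle$, where $\mu(B)=0$. Positivity gives

$$
0\le\langle a|e^{-tK}\chi|0\rangle\le\langle a|0\rangle=0 .
$$

Differentiation gives $\langle a|[K,\chi]|0\rangle=0$. Since $\chi a=0$, this is a sum of nonpositive terms, one of which is $-\|a\|^2/2$. Thus $a=0$, so $V\mu$ is absolutely continuous. Write $V\mu=r^2\mu$ with $r\ge0$.

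For any cylinder indicator $F$, the Cauchy–Schwarz inequality on growing intervals gives $\operatorname{Re}\langle FV\rangle'\le\int Fr\,d\mu$. The right side is the expectation in $\sqrt\mu$. Hence $\sqrt\mu$ is a minimizer, and every minimizer attains equality.

Equality means that the vector $|0'\rangle$ representing a minimizer satisfies $V|0'\rangle=r|0'\rangle$. Hops and diagonal operators generate all neutral local operators, so all minimizers agree on these. The average of any minimizer over rotations about $z$ is thus the limit state. That state is pure, so the minimizer equals it. ∎

Lemma 2 now holds for the infinite chain with the same proof. Stability and positivity pass to the limit. Lemma 4 supplies the remaining point, that $\langle B\rangle=0$ implies $B|0\rangle=0$ for positive neutral $B$. From here on, $e_q$ and $\bar e$ refer to the infinite chain.

We locate the continuum by adapting the localization proof of the Hunziker–van Winter–Zhislin theorem [15].

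**Lemma 5.** *For every $k$, the essential spectrum of $K_{\pm1}(k)$ lies in $[e_{\pm1}+\bar e,\infty)$.*

*Proof.* Fix an integer $R$. For $j\in R\mathbb Z$, let $\theta_j(X)$ be $0$ when $\operatorname{dist}(j,X)\le R$, be $\pi/2$ when the distance is at least $2R$, and be linear in between. Attach to each configuration the unit vector

$$
E(X)=\bigotimes_j\big(\cos\theta_j|\text{joined}\rangle+\sin\theta_j|\text{cut}\rangle\big).
$$

Compressing $K$ with this isometry multiplies its matrix elements by $1-\frac12\|E(X)-E(X')\|^2$.

A term $\Phi_I$ connects only sets that meet $I$ and agree outside it. Fix the outside configuration and one such set $X_0$. Then $d(X)=E(X)-E(X_0)$ satisfies $\|d(X)\|^2\le C|I|^3/R^2$. Expanding $\|d(X)-d(X')\|^2$ shows that $\Phi_I$ changes in norm by at most $C|I|^3\|\Phi_I\|/R^2$. The total change is bounded as a quadratic form by $C\mathcal N/R^2$.

For a given set of cuts, all excited cells are farther than $R$ from each cut. A term containing a cut thus contributes only if $|I|>R$. Up to another error $C\mathcal N/R^2$, the energy is a sum over the segments between cuts, with $K$ acting on the contents of each segment alone. A nonempty segment of charge $q$ contributes at least $e_q\ge\gamma$.

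Let $G_L$ count the excited cells that are followed by at least $L$ empty ones. An empty stretch of $6R$ cells always contains a cut, so

$$
\gamma G_{6R}\le K+C\mathcal N/R^2 .\tag{13}
$$

If two or more nonempty segments have total charge $\pm1$, one of them is neutral or has charge of the opposite sign. Lemma 2 then gives, in that sector,

$$
(e_{\pm1}+\bar e)\,\mathbf1(G_{6R}\ge2)\le K+C\mathcal N/R^2 .\tag{14}
$$

We claim that $K\ge c\mathcal N$. Otherwise there is a sequence of finite vectors, scaled to have $\mathcal N$-expectation one, whose energies tend to zero. For each vector, add up its reduced density matrices on all windows of $L$ cells, projected on nonempty windows.

The trace of this sum is the expectation of $\sum_{l=0}^{L-1}G_l$. By (13), its upper limit along the sequence is at most $C\sum_l(1+l)^{-2}$, independently of $L$. The sum gives the number of excited cells the value $L$, so its trace is at least one. It gives the terms of (10) inside the window the value $O(1)$ plus $L$ times the vanishing energy.

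After normalization we thus have, for every $L$, a state of $L$ cells with energy $O(1)$ and at least $cL$ excited cells on average. Repeat it periodically, average over translations, and let $L\to\infty$. The result is a minimizer with a positive density of excited cells. This contradicts Lemma 4 and proves the claim.

A set with $G_{6R}=1$ has diameter at most $6R\mathcal N$. If $\Pi_d$ projects on diameters at most $d$, then $\mathbf1(G_{6R}=1)\le\Pi_d+6R\mathcal N/d$. Given $\varepsilon>0$, choose $R$ and then $d$ large. Equation (14) becomes

$$
(1+\varepsilon)K\ge(e_{\pm1}+\bar e)(1-\Pi_d).
$$

By continuity this holds at every momentum, where $\Pi_d$ has finite rank. The min–max principle completes the proof. ∎

*Proof of (A) and (B).* Let $a=V|0\rangle$ for a matrix unit of charge $q=\pm1$. The numbers $\langle a|e^{-tK}T^j|a\rangle$ are nonnegative, and their sum is $\langle a(0)|e^{-tK_q(0)}|a(0)\rangle$. Since these vectors span the sector, $e_q=\inf K_q(0)$. Thus $g=\bar e\ge\gamma$, and Lemma 5 proves (A). In particular, $e_q$ is an isolated eigenvalue of $K_q(0)$.

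To show that it is simple, we use the representation of Lemma 4. There the sector is an $L^2$ space of configurations on which $e^{-K}$ preserves positivity. Since $\sum_j\langle a|T^j|a\rangle<\infty$, the series $\sum_jT^ja$ converges almost everywhere on the translates of the support of $a$. The configurations for which its largest term first occurs at $j=0$ form a fundamental domain for translations on that set.

Combining these domains for the countably many $V$, we can write the sector as $L^2(\mathcal F)\otimes\ell^2(\mathbb Z)$, with

$$
e^{-K}=\sum_jL_j\otimes T^j
$$

and each $L_j$ positivity preserving. Fourier transforms of local vectors are dense in $L^2(\mathcal F)$ by dominated convergence. Comparing their matrix elements identifies $e^{-K_q(k)}$ with $L(k)=\sum_je^{ikj}L_j$.

Suppose the projector on a set of configurations commutes with $e^{-K}$. It also commutes with each hop, because a hop equals $-2\chi'K\chi$ for two local diagonal projectors. It then commutes with all neutral local operators. These act irreducibly in a charge sector, since the ground state is pure. The projector is therefore trivial, and $e^{-K}$ is ergodic in the sector. So is $L(0)$, because a set invariant under $L(0)$ is invariant under each $L_j$.

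If the norm of an ergodic, positivity-preserving, self-adjoint operator is an eigenvalue, that eigenvalue is simple and has a strictly positive eigenvector [16]. This applies to $L(0)$. The operator in (2) is positive for $\eta=-1$ and $k=0$, so $Z_{-1}^\pm(0)>0$. Smooth bounded perturbation theory in $k$ now gives (3). Since $H$ is real, $\omega^\pm$ is even, and $D^\pm\ge0$ because $k=0$ is a minimum.

It remains to exclude $D^\pm=0$. Let $f=|f|e^{i\vartheta}$ be the normalized top eigenvector of $L(k)$ for small $k$. The difference between the expectation of $L(0)$ in $|f|$ and that of $L(k)$ in $f$ is an integral of $1-\cos(\vartheta'-\vartheta+kj)$ against a positive measure. Use $|f|e^{im\vartheta}$ as a trial vector for $L(mk)$. The inequality $1-\cos mx\le m^2(1-\cos x)$ gives

$$
\|L(0)\|-\|L(mk)\|\le m^2\big(\|L(0)\|-\|L(k)\|\big).
$$

If $D^\pm=0$, replacing $k$ by $k/m$ and letting $m\to\infty$ shows that the band is flat. Then $e_q$ is an infinitely degenerate eigenvalue of $K$ in the sector, contrary to ergodicity. ∎

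We now turn to the distribution of the intensity in the isotropic chain. We undo the sublattice rotation and measure $H$ from the ground-state energy. For $A=S_k^-+\beta s_k^-$ with real $\beta$, direct commutation gives the sum rules (cf. ref. [17])

$$
\begin{aligned}
\langle A^\dagger HA\rangle+\langle AHA^\dagger\rangle&=2\kappa\left(1+\beta^2-2\beta\cos\tfrac k2\right),\\
\langle A^\dagger A\rangle-\langle AA^\dagger\rangle&=2\langle S^z\rangle+2\beta^2\langle s^z\rangle,
\end{aligned}\tag{15}
$$

where $\kappa=-\langle\mathbf S_j\cdot\mathbf s_j+S_j^zs_j^z\rangle$.

*Proof of (C).* The bound (7) and the bound $\omega^-\ge0$ pass to the limit. Take $\beta=1$ in (15). The antiferromagnetic weight is $O(k^2)$, because its energies are at least $\Delta$. The ferromagnetic weight is therefore $2(S-s)+O(k^2)$, and its first moment is $O(k^2)$. It follows that $\omega^-(0)=0$. By (3), the weight off the ferromagnetic pole is $O(k^2)$.

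Consider the residue at $\omega^+(k)$ of the mixed correlation between the operators with $\eta=1$ and $\eta=-1$. It is smooth and vanishes at $k=0$. It is even in $k$, by reflection about a site, and hence is $O(k^2)$. Its squared modulus is $Z_1^+Z_{-1}^+$, because the level is nondegenerate. Since $Z_{-1}^+(0)>0$, we obtain $Z_1^+=O(k^4)$.

Suppose that the lower bound in (5) fails. The smooth vector $(S_k^++s_k^+)|0\rangle$ then vanishes to second order at $k=0$. So does $(S_k^++\cos\frac k2\,s_k^+)|0\rangle$. In real space this means

$$
\left(S_j^++\tfrac12s_j^++\tfrac12s_{j-1}^+\right)|0\rangle=T^j(2-T-T^{-1})\xi ,
$$

where, in the frame of $U$, the vector $\xi$ is concentrated near the origin with tails smaller than any power.

Let $f(x)$ equal the site position $x$ for $|x|\le L$, vanish for $|x|\ge2L$, have bounded slope, and be linear between consecutive large spins. Let $J=\sum_xf(x)S_x^+$, where $x$ runs over the sites of both kinds. Summation by parts expresses $J|0\rangle$ through the vectors $T^j\xi$ with $L-2\le|j|\le2L+2$.

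Let $B=S_0^+s_0^+$, acting in cell $0$. Since $H|0\rangle=0$,

$$
\langle B^\dagger[J,[J,H]]\rangle=\langle B^\dagger(HJ-2JH)J\rangle .\tag{16}
$$

Up to rapidly decaying tails, $B|0\rangle$ and $HB|0\rangle$ have nonempty sets $X$ near the origin. The vectors $J|0\rangle$ and $HJ|0\rangle$ have nonempty sets at distance about $L$ or more. A single quasi-local term of $J$ cannot change both regions. The right side of (16) therefore tends to zero as $L\to\infty$.

On the other hand,

$$
[J,[J,H]]=-\sum_{\langle xy\rangle}\big(f(x)-f(y)\big)^2S_x^+S_y^+ .
$$

By positivity, all bonds contribute to the left side of (16) with the same sign. Its modulus is thus at least $\frac14\|B|0\rangle\|^2$. This is nonzero, since by Lemma 4 both sites contain a down qubit with positive probability. The contradiction proves (5). ∎

*Proof of (D).* At $k=0$ the vector $(S_k^-+s_k^-)|0\rangle$ is the lowest eigenvector, so it has a fixed sign in the rotated basis. Its overlaps with the positive vectors $S_k^-|0\rangle$ and $-s_k^-|0\rangle$ are $2\langle S^z\rangle$ and $-2\langle s^z\rangle$. These have the same sign. They cannot both be negative, since $\langle S^z\rangle+\langle s^z\rangle=S-\frac12>\frac12$. Thus $\langle S^z\rangle\ge S-\frac12$ and $0\le-\langle s^z\rangle\le\langle S^z\rangle$.

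Taking $\beta=\cos(k/2)$ in (15) gives $\omega^-(k)\le\kappa/\langle S^z\rangle$. The operator defining $2\kappa$ couples one spin $1/2$ to the sum of its two neighbors, whose spin is at most $2S$. Diagonalizing its $2\times2$ blocks gives, for $S\ge5/2$,

$$
2\kappa\le\tfrac12+\sqrt{(2S-\tfrac12)^2+S}\le2S+\tfrac5{18}.
$$

Consequently

$$
\omega^-(k)\le\frac{S+5/36}{S-1/2}<1.32<2-\frac2\pi\le\frac\Delta2 ,
$$

and (A) applies at every $k$. ∎

To summarize, both lower boundaries survive the thermodynamic limit as isolated magnon poles near the zone center. Their intensities behave differently. In the isotropic chains covered here, the lowest antiferromagnetic pole does not dominate the total-spin channel at long wavelength. The leading $k^2$ intensity, which linear spin-wave theory misses, belongs entirely to higher excitations. This does not conflict with the finite-ring data of ref. [3], whose smallest nonzero momentum is $\pi/6$ in our units. Neutron measurements of the antiferromagnetic gap should use the center of the neighboring zone, where the pole keeps a finite weight. Part (D) includes the pair $(5/2,1/2)$ realized in Mn–Cu chains.

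Two limitations remain. The constants $k_0$, $g_0$ and $Z_{-1}^+(0)$ are not explicit. Also, the pair $(1,1/2)$ of ref. [3] is covered for every $\lambda>0$, but not unconditionally at $\lambda=0$, where (7) is negative for long rings. For (A)–(C), the condition $S-s\ge1$ was needed only to keep $\Delta_N$ bounded away from zero, uniformly in $N$ and in small $\lambda\ge0$. Under that hypothesis they hold for $S-s=1/2$ as well. The numerical value $\Delta=1.759$ [3] supports the hypothesis, but we have not proved it.
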